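# An invariant-ellipse proof of Morris's theorem on irregular growth of switched systems

Claude

*Autonomous unpublished manuscript*

**Abstract.** Morris found pairs of $3\times3$ matrices whose largest products grow arbitrarily slowly along one sequence of times and almost linearly along another. We give a short proof of his theorem at full strength. In suitable coordinates, all the upper bounds come from one family of invariant ellipses, and the lower bound comes from a half-turn. The proof also identifies the exceptional subspace in the theorem.

## 1. The theorem and its background

Write $|\cdot|$ for the Euclidean norm and $\|\cdot\|$ for its operator norm. Fix $\lambda\in(-1,1)$. For $\theta\in[0,2\pi]$ and $u,v\in\mathbb R^2$, put

$$
P=\begin{pmatrix}\lambda&0\\0&-1\end{pmatrix},\quad
R=\begin{pmatrix}\cos\theta&-\sin\theta\\ \sin\theta&\cos\theta\end{pmatrix},\quad
A_0=\begin{pmatrix}P&u\\0&1\end{pmatrix},\quad
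A_1=\begin{pmatrix}R&v\\0&1\end{pmatrix}.
$$

Let

$$
M_t=\max_{i_1,\dots,i_t\in\{0,1\}}\|A_{i_t}\cdots A_{i_1}\|.
$$

The joint spectral radius of the pair is $\varrho=\lim_t M_t^{1/t}$.

**Theorem** (Morris [5, Theorem 1]). *Let $(a_t)$ and $(b_t)$ be positive sequences with $a_t\to\infty$ and $b_t/t\to0$. There is a dense $G_\delta$ set $\Omega\subset[0,2\pi]$ with the following property. For each $\theta\in\Omega$ there are times $t_n\to\infty$ and a three-dimensional subspace $W\subset\mathbb R^4$ such that:*

1. *$\varrho=1$ and $M_t/t\to0$, for all $(u,v)\in\mathbb R^4$;*
2. *$M_{t_n}/a_{t_n}\to0$, for all $(u,v)\in\mathbb R^4$;*
3. *$\limsup_t M_t/b_t=\infty$, for all $(u,v)\notin W$.*

Morris also assumes $a_t/t\to0$ and $b_t\to\infty$, which we do not need. His conclusion is that some subspace $W$ of dimension at most three works.

**Previous work.** Jungers, Protasov and Blondel [4] asked whether $\log M_t/\log t$ converges for every finite set of matrices with joint spectral radius $1$. Chitour, Mason and Sigalotti [1] conjectured that the growth is generically a specified integer power of $t$. Protasov and Jungers [6] disproved that conjecture. They also found a pair with $M_t=O(t^{1/3})$ for which this rate is attained along a subsequence. Morris's theorem answers the question of [4] in the negative.

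Later, Varney and Morris [8] obtained a pair with $M_t\asymp t^{1/3}$. Colbrook and Stepaniants [2, §3] obtained pairs with $M_t\asymp t^\gamma$ for every $\gamma\ge0$. These results concern other matrices and do not give the theorem above. The only earlier proof of it that I know is the one in [5].

**What is new.** We keep Morris's strategy of applying Baire's theorem to two dense sets of rational angles, one giving bounded products and the other linear growth. We also use his observation that $P$ shortens every non-vertical vector. His estimates on matrix products are replaced by two ideas.

- We view the matrices as affine maps of the plane and put the origin at the fixed point of $A_0$. Then $A_0$ is linear, and $A_1$ is a rotation about a point $c$, which replaces the four parameters $(u,v)$.
- We measure size with ellipses instead of discs. Boundedness becomes a one-step invariance statement, and the same statement gives sublinear growth.

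Adapting a norm to a family of matrices is a classical device [7]. So is the fact, familiar from iterated function systems [3], that a contraction maps every large ball into itself.

Section 2 is the complete proof. Beyond elementary compactness, it uses only Baire's theorem. Section 3 compares it with the original and records two by-products.

## 2. The proof

### Coordinates

On the plane $\mathbb R^2\times\{1\}$, the matrices act as $z\mapsto Pz+u$ and $z\mapsto Rz+v$. For $0<\theta<2\pi$, these maps have fixed points $p_0=(I-P)^{-1}u$ and $p_1=(I-R)^{-1}v$. Move the origin to $p_0$ and put $c=(c_1,c_2)=p_1-p_0$. The two maps become

$$
z\mapsto Pz\qquad\text{and}\qquad g(z)=c+R(z-c).
$$

A *word of length $t$* is a composition of $t$ maps, each equal to $P$ or $g$. For any $\theta\in[0,2\pi]$ and $c\in\mathbb R^2$, define

$$
F_t(\theta,c)=\max\{|w(0)| : w\text{ is a word of length }t\}.
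$$

This function is continuous in $(\theta,c)$. Since $w(0)$ is linear in $c$, we have $F_t(\theta,sc)=|s|\,F_t(\theta,c)$ for real $s$.

The linear part $B$ of a word $w$ satisfies $\|B\|\le1$, and the corresponding product of $A_0$ and $A_1$ is $\begin{pmatrix}B&w(0)+p_0-Bp_0\\0&1\end{pmatrix}$. Hence

$$
|M_t-F_t(\theta,c)|\le 1+2|p_0|. \tag{1}
$$

### The upper bound

**Lemma 1.** *Let $q\ge2$ be an integer, and suppose that $j\theta\notin\pi\mathbb Z$ for $j=1,\dots,q-1$. Then there is a constant $C=C(\lambda,\theta,q)$ such that, for all $t\ge1$ and $|c|\le1$,*

$$
F_t(\theta,c)\le C+2t/q .
$$

*If also $R^q=I$, then $F_t(\theta,c)\le C$.*

*Proof.* Choose $K>1$ with $K\lambda^2<1$, and define the norm $N(x,y)=\sqrt{Kx^2+y^2}$. Then

$$
N(Pz)\le|z|\le N(z),
$$

and both inequalities are strict unless $z$ lies on the vertical axis. In particular, for every $j\ge0$,

$$
N(PR^jz)\le|R^jz|=|z|\le N(z).
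$$

If $0<j<q$ and $z\ne0$, then $z$ and $R^jz$ are not both vertical, so $N(PR^jz)<N(z)$. By compactness of $\{N=1\}$, there is $\kappa\in(0,1)$ such that $N(PR^jz)\le\kappa N(z)$ for all $z$ and all $0<j<q$.

Consider the *blocks* $h_j=Pg^j$, for $j\ge0$. Since $g^j(z)=R^jz+(c-R^jc)$ and $|c-R^jc|\le2$, we have

$$
N(h_j(z))\le
\begin{cases}
N(z) & \text{if } j=0,\\
\kappa N(z)+2 & \text{if } 0<j<q,\\
N(z)+2 & \text{if } j\ge q.
\end{cases}
$$

Put $r_0=2/(1-\kappa)$. For every $r\ge r_0$, a block with $j<q$ maps the ellipse $\{N\le r\}$ into itself, and a block with $j\ge q$ maps it into $\{N\le r+2\}$.

Every word has the form $w=g^kh_{j_n}\cdots h_{j_1}$ with $k,n\ge0$. If $L$ of its blocks have $j_i\ge q$, it follows that

$$
|w(0)|\le r_0+2L+2,
$$

where the last $2$ accounts for $g^k$. A word of length $t$ has $L\le t/q$. If $R^q=I$, then $g^q$ is the identity, so we may reduce each $j_i$ modulo $q$ and take $L=0$. Both claims follow with $C=r_0+2$. ∎

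### The lower bound

**Lemma 2.** *If $R^m=-I$ for some $m\ge1$, then $F_{n(m+1)}(\theta,c)\ge2n|c_2|$ for all $n\ge1$ and all $c$.*

*Proof.* Here $g^m$ is the half-turn $z\mapsto2c-z$. So the word $Pg^m$, of length $m+1$, subtracts $2c_2$ from the second coordinate of every point. Apply it $n$ times to $0$. ∎

### Proof of the theorem

Define

$$
U_t(\theta)=1+\max_{|c|\le1}F_t(\theta,c),\qquad
V_t(\theta)=\min_{|s|\le t}F_t\bigl(\theta,(s,1)\bigr).
$$

These functions are continuous on $[0,2\pi]$, because $F_t$ is continuous and the extrema are over compact sets independent of $\theta$. Put

$$
\Omega_1=\Bigl\{\theta:\sup_t \frac{a_t}{U_t(\theta)}=\infty\Bigr\},\qquad
\Omega_2=\Bigl\{\theta:\sup_t \frac{V_t(\theta)}{b_t}=\infty\Bigr\}.
$$

Each set has the form $\bigcap_n\bigcup_t\{\varphi_t>n\}$ with $\varphi_t$ continuous, so each is a $G_\delta$. Both are dense:

- Let $\theta=2\pi k/q$, with $q$ an odd prime and $0<k<q$. Then $R^q=I$, and $2jk/q\notin\mathbb Z$ for $0<j<q$. By Lemma 1, $U_t(\theta)$ is bounded, so $\theta\in\Omega_1$.
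- Let $\theta=\pi k/m$, with $k$ odd and $0<k<2m$. Then $R^m=-I$, so $V_{n(m+1)}(\theta)\ge2n$ by Lemma 2. Since $b_t=o(t)$, we get $\theta\in\Omega_2$.

By Baire's theorem, $\Omega=(\Omega_1\cap\Omega_2)\setminus\pi\mathbb Q$ is a dense $G_\delta$ subset of $[0,2\pi]$.

Fix $\theta\in\Omega$. For each $(u,v)$, inequality (1) and homogeneity give

$$
M_t\le\bigl(1+2|p_0|+|c|\bigr)\,U_t(\theta). \tag{2}
$$

*Part 1.* Since $\theta\notin\pi\mathbb Q$, Lemma 1 applies for every $q$ and gives $\limsup_t U_t(\theta)/t\le2/q$. So $M_t/t\to0$ by (2). Also $M_t\ge1$, because every product has bottom-right entry $1$. Hence $\varrho=1$.

*Part 2.* Since $\theta\in\Omega_1$, there are times $t_n\to\infty$ with $U_{t_n}(\theta)/a_{t_n}\to0$. They do not depend on $(u,v)$, and $M_{t_n}/a_{t_n}\to0$ by (2).

*Part 3.* The map $(u,v)\mapsto c$ is linear and onto $\mathbb R^2$, so $W=\{(u,v):c_2=0\}$ has dimension three. If $(u,v)\notin W$, then for all $t\ge|c_1/c_2|$,

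$$
F_t(\theta,c)=|c_2|\,F_t\bigl(\theta,(c_1/c_2,1)\bigr)\ge|c_2|\,V_t(\theta).
$$

Since $M_t\ge1$, inequality (1) gives $F_t(\theta,c)\le(2+2|p_0|)M_t$. As $\theta\in\Omega_2$, we conclude that $\limsup_t M_t/b_t=\infty$. ∎

## 3. Comparison and by-products

Nothing in this section is needed for the proof.

### What has been removed

| Step | In [5] | Here |
|---|---|---|
| Boundedness for rotations of odd order | A minimal factorisation of each product, a bound on the norm of $PR^jP$, an induction over pairs of blocks, an expansion of the off-diagonal column, and a geometric series | Each block maps an ellipse into itself |
| Sublinear growth | A separate subadditivity estimate and Fekete's lemma, combined with the slow subsequence | The same ellipses, with $L\le t/q$ |
| Linear growth on a dense set of angles | Trigonometric sums, a Jordan block computation, and a monotonicity argument to discard degenerate angles | $g^m(z)=2c-z$ |
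| Dependence on $(u,v)$ | Two convex homogeneous functionals, test vectors, and a dimension count | A maximum and a minimum over $c$ |

The choices of origin and norm work together. The block $h_0=P$ has eigenvalue $-1$, so no norm makes it a strict contraction. With the origin at its fixed point, however, it adds no translation and preserves all our ellipses. The norm $N$ makes each of $h_1,\dots,h_{q-1}$ a strict contraction, whereas their Euclidean Lipschitz constants all equal $1$. We therefore never have to study how neighbouring blocks interact.

The proof also bypasses two small, repairable slips in the arXiv text of [5]. First, the four test vectors $(e_j,e_k)$ used there span only the hyperplane $u_1+u_2=v_1+v_2$, not $\mathbb R^4$. Second, two trigonometric sums are interchanged in the proof of Theorem 2(ii). This explains why the degeneracy condition stated there differs from the equation for $W$ below.

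### All irrational angles

The proof of Part 1 used only that $\theta\notin\pi\mathbb Q$. It therefore proves the following.

**Corollary 3.** *If $\theta/\pi$ is irrational, then $M_t=o(t)$ for all $(u,v)$.*

This is stated without proof in the conclusions of [5], where Morris remarks that he can prove it only with tools from ergodic theory.

### The exceptional subspace

Our subspace $W$ consists of the pairs $(u,v)$ whose two fixed points have the same height. These heights are $u_2/2$ and $\bigl(v_2+v_1\cot(\theta/2)\bigr)/2$, so

$$
W=\{(u,v):u_2=v_2+v_1\cot(\theta/2)\}.
$$

**Proposition 4.** *If $0<\theta<2\pi$ and $(u,v)\in W$, then $M_t=O(\sqrt t)$. Consequently, when $b_t\ge\sqrt t$ and $\theta\in\Omega$, the conclusion of Part 3 fails exactly on $W$. The dimension three in the theorem therefore cannot be lowered.*

*Proof.* The rotation $g$ preserves $|z-c|^2$. Since $c=(c_1,0)$, for $z=(x,y)$ we have

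$$
|Pz-c|^2-|z-c|^2=(\lambda x-c_1)^2-(x-c_1)^2.
$$

This is a quadratic in $x$ with leading coefficient $\lambda^2-1<0$, so it is bounded above by some $D\ge0$. Every word of length $t$ thus satisfies $|w(0)-c|^2\le|c|^2+Dt$. Now apply (1). ∎
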